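\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\km}[1]{\langle #1\rangle}

\title{The Chow motive of Maschke's Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

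\begin{document}

\begin{abstract}
We prove that the Chow motive of Maschke's Calabi-Yau threefold is finite dimensional in the sense of Kimura and O'Sullivan. Its middle part is a direct sum of $150$ motives of rank two. Of these, $149$ come from elliptic curves, and the last one is not of abelian type. Voisin's conjecture on zero cycles follows for this threefold. We also show that the Abel-Jacobi map of the family of rational curves found by Bini and van Geemen has an image of dimension $24$, the largest possible, and that the genus $33$ curve which parametrizes the family has a completely decomposable Jacobian.
\end{abstract}

\maketitle

A splitting of the cohomology of a variety into small pieces is expected to govern its algebraic cycles up to rational equivalence. For example, a motive whose cohomology is two dimensional and of odd degree should have a vanishing symmetric cube, like the motive $h^1$ of an elliptic curve. This is a case of the finite dimensionality conjecture of Kimura and O'Sullivan (\cite{Ki}). It cannot be tested in cohomology, and the usual way to prove it is to express the motive in terms of curves. Here we prove it for a Calabi-Yau threefold for which that is impossible.

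Maschke's threefold is the double octic
$$
X:\qquad w^2\,=\,F\,:=\,\sum_{i=0}^3 x_i^8+14\sum_{i<j}x_i^4x_j^4+168x_0^2x_1^2x_2^2x_3^2 .
$$
Bini and van Geemen \cite{BG} used a group $G$ of order $46080$ which preserves $F$ to split $H^3(X,\QQ)$ into $150$ Hodge structures of dimension two. They also found a family of rational curves on $X$, parametrized by a curve $\widetilde C_+$ of genus $33$, whose Abel-Jacobi map is non-zero. Sch\"utt \cite{Sch} proved their conjecture on the Galois representation on $H^3$. It is made up of a newform of weight four and level $120$ and of three elliptic curves $E_{24},E_{120},E_{15}$, indexed here by their conductors.

Our main result, Theorem \ref{main}, is the isomorphism of rational Chow motives over $\CC$
$$
h(X)\,\cong\,{\bf 1}\oplus\LL\oplus\LL^2\oplus\LL^3\,\oplus\, t(X)\,\oplus\,
\bigl(h^1(E_{24})^{54}\oplus h^1(E_{120})^{50}\oplus h^1(E_{15})^{45}\bigr)\otimes\LL ,
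$$
where $\LL$ is the Lefschetz motive, together with the relations
$$
\Sym^2t(X)\,\cong\,\LL^3,\qquad \Sym^3t(X)\,=\,0 .
$$
In particular $h(X)$ is finite dimensional. In section \ref{cor} we deduce Voisin's conjecture on zero cycles and Voevodsky's nilpotence conjecture for $X$, and we find the rational Chow groups of its reductions modulo all primes $p>5$.

The elliptic curves are supplied by Theorem \ref{aj}. It states that $J(\widetilde C_+)$ is isogenous to a product of $33$ elliptic curves and that its Abel-Jacobi image has dimension $24$. Both facts were suggested in \cite{BG} on the basis of point counts. Moreover, the $G$-translates of the image generate the whole $149$-dimensional abelian part of the intermediate Jacobian.

Most of the work concerns $t(X)$. In section \ref{fp} we relate it to a fibre product of two elliptic surfaces. One of them has four singular fibres and a local system which is not rigid. In sections \ref{k3} and \ref{hecke} we use K3 surfaces to show that two of its middle convolutions are eigenvalues of Hecke correspondences for bundles on $\PP^1$, by means of algebraic cycles. A general vanishing result, Proposition \ref{van}, converts such an eigenvalue property into a relation in a Chow group.

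For Calabi-Yau varieties whose motives are finite dimensional because they are built from curves, see \cite{La} and \cite{LV}. Several of our ideas come from the geometric Langlands correspondence (\cite{Dr}). Proposition \ref{van} is modelled on the vanishing of averaging functors in \cite{FGV}. The product formula of section \ref{k3} is a twisted analogue of Kontsevich's formula for Hecke operators on $\PP^1$ with four marked points (\cite{Ko}). The use of one flag variety for bundles of rank two and three is suggested by Harnad's duality (\cite{Ha}). The cycles which we need on K3 surfaces exist by a theorem of Floccari \cite{Fl}.

\section{Finite dimensional motives}

\subsection{}\label{conv}
Motives are contravariant Chow motives. The theorems are stated with rational coefficients. The vanishing of a cycle can be checked after extending the coefficients, so in the proofs we allow complex ones. We write $\gamma^t$ for the transpose of a correspondence and $\bar\gamma$ for the cycle with conjugate coefficients. A projector is hermitian if $\pi^t=\bar\pi$.

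A motive $M$ is odd if $\Sym^dM=0$ for some $d$, even if $\wedge^dM=0$ for some $d$, and finite dimensional if it is the sum of an odd and an even motive. The motive $h^1$ of a curve is odd. Finite dimensionality passes to sums, summands and tensor products. The homologically trivial endomorphisms of a finite dimensional motive form a nilpotent ideal, also for relative motives over a smooth connected base (\cite{Ki}; \cite{AK}, 9.1.14). In particular, a finite dimensional motive without cohomology is zero. We also use that an algebraically trivial cycle has a vanishing tensor power (\cite{Voe}, \cite{V1}).

A surface $Z$ has a transcendental motive $t_2(Z)$, given by a symmetric projector. Its cohomology is the transcendental part of $H^2(Z)$, and its zero cycles form the Albanese kernel. The ring $\End(t_2(Z))$ is the quotient of $CH^2(Z\times Z)$ by the cycles which fail to dominate one of the factors (\cite{KMP}).

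\subsection{Null correspondences}\label{null}
Let $Z,Z'$ be smooth projective complex varieties of dimension $n$. Let $e_d\in\QQ[S_d]$ be the symmetrizer if $n$ is odd and the antisymmetrizer if $n$ is even. We call $\gamma\in CH^n(Z\times Z')$ {\it null} if, for some $d$ and some dense open $Z^\circ\subset Z$,
$$
e_d\circ\gamma^{\otimes d}\quad\mbox{restricts to zero on}\quad (Z^\circ)^d\times (Z')^d .
$$
Linear combinations of null correspondences are null, by the binomial formula. If $\gamma$ is null, then so is $\beta\circ\gamma\circ\alpha$, for any correspondences $\alpha,\beta$ of degree zero between $n$-folds. This is clear for $\beta$. For $\alpha$, the moving lemma for zero cycles shows that, over a dense open subset of its source, $\alpha$ is a family of zero cycles supported in $Z^\circ$.

If $\gamma$ acts as zero on $CH_0(Z)$, then it is null, with $d=1$ (\cite{BS}). So a correspondence is null as soon as its action on zero cycles factors, by means of correspondences, through a null one. In particular the choice of birational models is irrelevant.

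\subsection{Lemma}\label{crit}
Let $\pi$ be a projector on $Z$ such that $\pi$ and $\pi^t$ are null.
\begin{enumerate}
\item If $n=2$ and $\pi$ kills all algebraic cohomology classes, then $(Z,\pi)$ is even.
\item If $n=3$ and $\pi$ kills the cohomology of even degree, then $(Z,\pi)$ is odd.
\end{enumerate}

\ts
Put $M=(Z,\pi)$. Choose $d$ and $Z^\circ$ which work for both $\pi$ and $\pi^t$, such that $Z-Z^\circ$ is a divisor, and let $D$ be its desingularization. Let $f:M\to h(D)$ be the restriction and $f':h(D)\otimes\LL\to M$ the Gysin map.

We claim that $e_m(ff')^{\otimes m}=0$ for large $m$. If $n=2$, then $ff'$ is a zero cycle of degree zero on each component of $D\times D$, so it is algebraically trivial. If $n=3$, then $ff'$ is a one-cycle on $D\times D$, so it factors through twisted motives of curves. Splitting off their $h^1$ gives $ff'=a+b$. Here $a$ factors through an odd motive, and $b$ is a combination of products of a point and a curve, in either order. As $ff'$ kills the even cohomology, $b$ is homologically trivial. Homologically trivial divisors are algebraically trivial, up to torsion, and hence so is $b$. The binomial formula now gives the claim.

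By the localization sequence, the endomorphism $e_d$ of $M^{\otimes d}$ is a sum of maps which factor through $f$ in one of the $d$ places. By symmetry, $e_d=h\circ(f\otimes1)\circ e_d$ for some $h$. Let $N\geq d$ and $j=N-d+1$. The idempotent $e_N$ absorbs $e_d$, acting on any $d$ places. So we can use this relation $j$ times, and we get $e_N=g(f^{\otimes j}\otimes 1)e_N$ for some $g$. From $\pi^t$ we get in the same way $e_N=e_N(f'^{\otimes j}\otimes 1)g'$. Therefore
$$
e_N\,=\,e_N^2\,=\,g\,(f^{\otimes j}\otimes 1)\,e_N\,(f'^{\otimes j}\otimes 1)\,g' .
$$
For $\sigma\in S_N$, the set $I_\sigma=\{i\leq j:\sigma(i)\leq j\}$ has $m\geq N-2d+2$ elements. Expand the middle $e_N$ and group the permutations into the cosets $\sigma S_{I_\sigma}$. Each coset contributes a term with a tensor factor $e_m(ff')^{\otimes m}$. So $e_N$ is zero on $M^{\otimes N}$ for large $N$.
\qed

\subsection{Families and their top forms}\label{fam}
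A {\it family} $\cA$ over a complex variety $B$ is a smooth projective variety over $\CC(B)$, possibly geometrically disconnected, together with a subspace $\omega(\cA)$ of its regular forms of top degree. Often $\omega(\cA)$ is the image of a given projector which kills all but the middle cohomology. Then $\cA$ also denotes the resulting motive, and its local system on an open subset of $B$. An elliptic curve is always taken with the projector on $h^1$. For $f\in\CC(B)^*$, the family $\km{f}$ is the cover $\tau^4=f$, with the projector on the $\mu_4$-eigenspace of $1/\tau$. The motives $\km f\otimes\km g$ and $\km{fg}$ are isomorphic.

For families of the same dimension we write
$$
\cA\,\prec\,\cA'
$$
if a correspondence of degree zero over $\CC(B)$ maps $\omega(\cA)$ injectively into $\omega(\cA')$. Given a dominant map $q:B\to B'$, let $\int_q\cA$ be a smooth projective model over $\CC(B')$ of the total space of $\cA$, with those regular top forms which lie in $\omega(\cA)\otimes K_{B/B'}$. We often index the integral by a variable on the fibre of $q$.

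The relation $\prec$ is transitive, and it is preserved by products and dominant pull-backs. It is also preserved by $\int_q$. Indeed, a correspondence acts on top forms by pull-back and trace along those components which dominate both factors, and this description does not depend on the base. Integrals can be computed in stages, and they satisfy base change and the projection formula.

If the fibres of $q$ are projective lines, then $\omega(\int_q\cA)$ is the top Hodge piece of the parabolic cohomology $H^1(\PP^1,j_*\cA)$. We regard the latter as the local system of $\int_q\cA$. For $4\nmid a$, the local system $\int_v\cA(v)\otimes\km{(v-x)^a}$ on the $x$-line is Katz's middle convolution. It is irreducible if $\cA$ is irreducible and has at least two finite singular points. For such $\cA$, the convolutions with exponents $a$ and $a'$ compose to the one with exponent $a+a'$ when $4\nmid a+a'$ (\cite{Ka}, 2.8 and 2.9).

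\section{Maschke's double octic and a fibre product}\label{fp}

\subsection{The group $G$}\label{grp}
We use the following facts from \cite{BG}, sections 2 and 6. The group $G\subset GL(4,\CC)$ preserves $F$, and it acts on $X$ by fixing $w$. It has a normal subgroup $H$, generated by $\mu_4$, the matrices $\mbox{diag}(1,-1,1,-1)$ and $\mbox{diag}(1,1,-1,-1)$, and the double transpositions of the coordinates. The quotient $G/H\cong Sp(4,\FF_2)$ permutes the non-trivial characters of $H/\mu_4$ transitively. Any matrix which normalizes $H$ has a scalar multiple in $G$. The group $G$ contains $g_1=\mbox{diag}(1,1,i,i)$. One has $h^3(X)=300$, and
$$
H^3(X,\QQ)\,=\,W_1\oplus H^3(X,\QQ)_a ,
$$
where $W_1$ has Hodge types $(3,0),(0,3)$ and is the subspace on which $G$ acts by $\det$. We also recall that $G$, which is number $31$ in the list of Shephard and Todd, is generated by reflections of order two.

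\subsection{Zero cycles}\label{zero}
Let $\iota$ be the covering involution of $X\to\PP^3$. The symmetric projectors
$$
\pi_t\,:=\,\frac{1-\iota}{2}\cdot\frac1{\sharp G}\sum_{g\in G}\det(g)\,g,\qquad
\pi_a\,:=\,\frac{1-\iota}{2}-\pi_t
$$
define motives $t(X)$ and $a(X)$, with cohomology $W_1$ and $H^3(X,\QQ)_a$. We have
$$
h(X)\,=\,h(\PP^3)\oplus t(X)\oplus a(X).
$$
A reflection $g\in G$ fixes an ample divisor on $X$, and $K_X=0$. So $X/g$ is a Fano variety with quotient singularities, and it is rationally connected (\cite{Zh}). Therefore $g$ acts as $-1$ on zero cycles of degree zero, as does $\iota$. It follows that every $g\in G$ acts on these cycles as $\det(g)$. Thus $\pi_a$ is zero on $CH_0(X)$, and $a(X)$ is odd by Lemma \ref{crit}.

For $g\in G$, exactly one of $g$ and $g\iota$ preserves the regular three-form of $X$. We call it the lift of $g$. All lifts act trivially on $CH_0(X)$.

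\subsection{Coordinates}\label{coord}
Put $(x_0,x_1,x_2,x_3)=(x,1,ty,t)$, $\lambda_1=(x^2+x^{-2})/2$ and $\lambda_2=(y^2+y^{-2})/2$. Then $F=At^8+Bt^4+C$, with
$$
A=4y^4(\lambda_2^2+3),\qquad B=56x^2y^2(\lambda_1\lambda_2+3),\qquad C=4x^4(\lambda_1^2+3).
$$
We substitute $\lambda_j=\sqrt3\cot\vartheta_j$. Then $z_j=e^{2i\vartheta_j}$ is a coordinate on the $\lambda_j$-line. The points $\lambda_j=\infty,\pm1$ are given by $z_j^3=1$, and the zeros of $\lambda_j^2+3$ by $z_j=0,\infty$. With
$$
c=\cos(\vartheta_1-\vartheta_2),\qquad m=\cos3(\vartheta_1+\vartheta_2),\qquad
\sigma=\frac{t^4y^2\sin\vartheta_1}{x^2\sin\vartheta_2}
$$
one finds $F=C(\sigma^2+14c\sigma+1)$. The following are rational functions on $\PP^3$:
$$
b\,:=\,\frac1{c^2}\,=\,\frac{196AC}{B^2},\qquad \nu\,:=\,\frac m{c^3},\qquad
\varsigma\,:=\,\frac{\sigma}{c}\,=\,\frac{14At^4}{B}.
$$
The binary octahedral group, acting in the same way on $(x_0,x_1)$ and on $(x_2,x_3)$, normalizes $H$. So $G$ has elements which induce the six substitutions
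\begin{equation}\label{s3}
(\vartheta_1,\vartheta_2)\,\longmapsto\,\pm(\vartheta_1,\vartheta_2)+(j\pi/3,\,j\pi/3).
\end{equation}
Finally, we define two elliptic curves over $\CC(b)$:
$$
V:\quad y_1^2=(\nu^2-b^3)(\nu+3b-4),\qquad\quad
V':\quad y_2^2=(b-1)\,\varsigma(\varsigma^2+14\varsigma+b).
$$

\subsection{Lemma}\label{quot}
The action of $\pi_t$ on zero cycles factors through the projector of $V\otimes V'$ on the threefold $V\times_{\PP^1}V'$.

\ts
We ignore non-zero constant factors. From $\lambda_1^2-1=\sin3\vartheta_1/\sin^3\vartheta_1$ we get $dx/x=d\vartheta_1/\sqrt{\sin\vartheta_1\sin3\vartheta_1}$, and similarly for $y$. Using $2\sin3\vartheta_1\sin3\vartheta_2=4c^3-3c-m$, the three-form $\Omega=t\,dx\,dy\,dt/w$ becomes
\begin{align*}
\Omega&=\frac{d\vartheta_1\,d\vartheta_2\,d\sigma}{\sqrt{\sin3\vartheta_1\sin3\vartheta_2\,\sigma(\sigma^2+14c\sigma+1)}}\\
&=\frac{dc\,dm\,d\sigma}{\sqrt{(1-c^2)(1-m^2)(4c^3-3c-m)\,\sigma(\sigma^2+14c\sigma+1)}}
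\;=\;\frac{db\,d\nu\,d\varsigma}{y_1y_2}.
\end{align*}
So $y_1y_2$ is a rational function on $X$, and it changes sign under $\iota$. We obtain a dominant rational map $q$ from $X$ to $(V\times_{\PP^1}V')/(-1,-1)$. On zero cycles $\pi_t$ acts as $(1-\iota)/2$. Hence it suffices to show that the points in a general fibre of $q$ have the same class in $CH_0(X)$.

The maps $x_0\mapsto-x_0$, $x_2\mapsto -x_2$, $x_0\leftrightarrow x_1$, $x_2\leftrightarrow x_3$ and $g_1$ generate a group of order $64$ on $\PP^3$, with fixed field $\CC(\lambda_1,\lambda_2,\varsigma)$. Adding the substitutions (\ref{s3}) gives a group $K$ of order $384$ which fixes $b,\nu,\varsigma$. The values of $b$ and $\nu$ determine $(\vartheta_1,\vartheta_2)$ modulo $\pi$, up to (\ref{s3}) and the exchange of the two angles. Therefore, if $K$ acts on $X$ by lifts, $q$ induces a map of degree two on $X/K$. Its covering involution exchanges $\lambda_1$ and $\lambda_2$ and preserves $\varsigma$ and $\Omega$.

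The exchange of $(x_0,x_1)$ and $(x_2,x_3)$ lies in $G$ and preserves $\Omega$. It exchanges $\lambda_1$ and $\lambda_2$ and sends $\varsigma$ to $b/\varsigma$. Next, $X/K$ is birational to an elliptic fibration whose fibre is a quadratic twist of $V'$. The translation by the two-torsion section $\varsigma=0$ preserves $\Omega$ and also sends $\varsigma$ to $b/\varsigma$. The covering involution is the product of these two maps, and both act trivially on $CH_0$.
\qed

\section{Rational curves and the Abel-Jacobi map}

\subsection{Outline}
We recall the construction of \cite{BG}, section 8. A point $(x,y)\in\PP^1\times\PP^1$ defines the line $t\mapsto(x:1:ty:t)$. The preimage of this line in $X$ splits into two rational curves if $B^2=4AC$, that is, if $\cos^2(\vartheta_1-\vartheta_2)=1/49$. This locus has two components $C_\pm$, given by $z_2=\zeta^{\pm1}z_1$ for a constant $\zeta$ with $\zeta^3\neq1$. The double covers $\widetilde C_\pm$ defined by $\sqrt A$ parametrize the rational curves. The resulting maps
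$$
\phi_\pm:\,H^1(\widetilde C_\pm,\QQ)\,\longrightarrow\,H^3(X,\QQ)_a
$$
factor through the $\iota$-anti-invariant parts $H^1(\widetilde C_\pm,\QQ)_-$, which have dimension $48$. We study them by means of a conic bundle, in the manner of \cite{Be}.

\subsection{Theorem}\label{aj}
\begin{enumerate}
\item The Jacobian of $\widetilde C_+$ is isogenous to a product of $33$ elliptic curves.
\item The map $\phi_+$ is injective on $H^1(\widetilde C_+,\QQ)_-$. So the Abel-Jacobi image of $J(\widetilde C_+)$ has dimension $24$.
\item The $G$-translates of the image of $\phi_+$ span $H^3(X,\QQ)_a$.
\end{enumerate}

\ts
(1) The curve $\widetilde C_+$ is the $(\ZZ/2\ZZ)^5$-cover of the $z_1$-line given by the square roots of $\lambda_1\pm1$, $\lambda_2\pm1$ and $\lambda_2^2+3$. Its Jacobian is isogenous to the product of the Jacobians of the intermediate double covers. The branch locus of such a cover is a union of at most three pairs: a pair of solutions of $z_1^3=1$, a pair of solutions of $z_2^3=1$, and $\{0,\infty\}$. There are $9+3+3$ covers of genus one and $9$ of genus two. The latter have branch points $0,\infty,a,a\omega,a',a'\omega$, where $\omega$ is a primitive cube root of unity. The involution $z\mapsto aa'\omega/z$ permutes these six points and fixes none of them. So these curves are bielliptic, and their Jacobians split.

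(2) Let $D_1,D_2\subset X$ be the genus three curves over the lines $x_2=x_3=0$ and $x_0=x_1=0$, and let $\widetilde X$ be the blow-up of $X$ along them. Then $\widetilde X/g_1$ is the conic bundle $w^2=As^2+Bs+C$ over $\PP^1\times\PP^1$, where $s=t^4$. Its part over the complement of $C_+\cup C_-$ has no cohomology of weight three in degree three. So $H^3(\widetilde X)^{g_1}$ is supported over $C_+\cup C_-$, and it comes from the two ruled surfaces over $\widetilde C_\pm$ (\cite{D1}, 8.2.8). As $g_1$ preserves each of the rational curves, we get a surjection
$$
H^1(\widetilde C_+)_-\oplus H^1(\widetilde C_-)_-\,\longrightarrow\,
H^3(\widetilde X)^{g_1}\,=\,H^3(X)^{g_1}\oplus H^1(D_1)\oplus H^1(D_2).
$$
Residues give $H^{2,1}(X)\cong R\otimes\det$, where $R$ is the space of octics modulo the $x_i\partial_jF$. The $(-1)$-eigenspace of $g_1$ on $R$ has as a basis the $42$ monomials of degree $2$ or $6$ in $x_2,x_3$. So the target has dimension $84+12=96$, and the surjection is an isomorphism. Thus
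$$
\ker(\phi_++\phi_-)\,\cong\,H^1(D_1)\oplus H^1(D_2),
$$
where we take the kernel on the anti-invariant parts.

This isomorphism is equivariant for $(\ZZ/2\ZZ)^5$, which acts by $\iota$ and the four reflections in the proof of Lemma \ref{quot}. On the right there are six characters, each of multiplicity two. They correspond to the choice of $j$ and of a pair of solutions of $z_j^3=1$. Suppose that $\phi_+$ has a kernel. Being a Hodge substructure, this kernel contains one of the six characters twice. The substitution (\ref{s3}) which transposes the corresponding pair preserves the character and exchanges $C_+$ and $C_-$. So the character also occurs twice in $\ker\phi_-$, a contradiction.

(3) The images of $\phi_\pm$ span $H^3(X)^{g_1}$, and they are translates of each other. Let $\overline R$ be the quotient of $R$ by the $G$-span of the $(-1)$-eigenspace of $g_1$. We must show that $\overline R=0$. By the transitivity in section \ref{grp}, it suffices to show that the diagonal matrices in $H$ have no non-zero invariants in $\overline R$.

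These invariants are spanned by the monomials whose exponents all have the same parity. A monomial vanishes in $\overline R$ if the sum of two of its exponents is $2$ modulo $4$. This leaves
$$
m_i=x_i^8,\qquad m_{ij}=x_i^4x_j^4,\qquad \Pi=(x_0x_1x_2x_3)^2 .
$$
The substitution $(x_0+x_1,x_0-x_1,x_2+x_3,x_2-x_3)$ normalizes $H$. We apply it to $x_0^6x_1^2$ and to $x_0^2x_1^2x_2^4$, which vanish in $\overline R$, and project onto the invariants. After permuting the variables we get
$$
10m_{ij}=m_i+m_j,\qquad 12\Pi=m_{02}+m_{03}+m_{12}+m_{13} .
$$
The relation $x_i\partial_iF=0$ reads $m_i+7\sum_{j\neq i}m_{ij}+42\Pi=0$. It now becomes $12m_i+7\sum_jm_j=0$. Hence all $m_i$ vanish, and so do the $m_{ij}$ and $\Pi$.
\qed

\section{K3 surfaces and a product formula}\label{k3}

\subsection{The elliptic surface $V$}\label{ell}
From now on we use the coordinate $v=1/(b-1)$, and $x$ denotes a variable on a second copy of the $v$-line. The singular fibres of $V$ are:
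{\renewcommand{\arraystretch}{1.2}
$$
\begin{array}{|c|c|c|c|c|}\hline
b&\infty&4&0&1\\ \hline
v&p_1:=0&p_2:=1/3&p_3:=-1&\infty\\ \hline
\mbox{type}&III&I_4&I_3&I_2\\ \hline
\end{array}
$$}
Put $S_0=\{p_1,p_2,p_3,\infty\}$, $U_0=\PP^1-S_0$ and $P=\mbox{diag}(p_1,p_2,p_3)$. We define
$$
\cL_0(\xi):=\int_vV(v)\otimes\km{v/(v-\xi)},\qquad J:=\int_s\km{(1-s)^2/s}.
$$
The local system $\cL_0$ is a middle convolution, so it is irreducible. The curve underlying $J$ has genus one. The cohomology of $J$ is the line spanned by the regular form $s^{-3/4}(1-s)^{-1/2}ds$.

\subsection{Pairs of flags}\label{flags}
Let $u\in\CC^3$ and let $\theta$ be a covector with $\theta(u)=0$. The numerator of $\sum\theta_iu_i/(v-p_i)$ is linear in $v$, and we denote its zero by $v(u,\theta)$. It equals $p_i$ if $\theta_iu_i=0$, and it equals $\infty$ if $\theta(Pu)=0$. With a second covector $\eta$ we define
\begin{gather*}
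I=\{([u],\theta,[\eta]):\,\theta(u)=0\},\\
\Phi=\{([u],\theta):\,\theta(u)=0\},\qquad
\Phi'=\{([\eta],\ \theta\bmod\eta)\}.
\end{gather*}
On $I$ we have the cross product $u'=\eta\times\theta$ and the rational functions
$$
\xi=\frac{\eta(Pu)}{\eta(u)},\qquad v'=v(u',\eta),\qquad \kappa=\frac{u'_1}{\eta_1}.
$$
Together with the two projections, $\xi$ defines rational maps
$$
q:\,I\,\longrightarrow\,\PP^1\times\Phi,\qquad q':\,I\,\longrightarrow\,\PP^1\times\Phi' .
$$
Their fibres are the lines $\eta((\xi-P)u)=0$, in the $\eta$-plane and in the $u$-plane respectively. The functions $v'$ and $\kappa$ come from $\Phi'$. So
$$
\cA'\,:=\,V(v')\otimes\km\kappa
$$
is a family of curves over $\Phi'$, and its local system is irreducible.

\subsection{Proposition}\label{prod}
There are families of curves $\cL$ over the $\xi$-line and $\cA$ over $\Phi$, given by hermitian projectors, whose local systems are irreducible with $h^{1,0}=h^{0,1}=1$, such that:
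\begin{enumerate}
\item $\cL_0\prec\cL\otimes J$, and the local systems $\cL_0$ and $\cL$ are isomorphic;
\item $\cL\otimes\cA\prec\int_q\cA'$;
\item $\overline\cL\otimes\cA'\prec\int_{q'}\cA$, where $\overline\cL$ is given by the conjugate projector.
\end{enumerate}

\ts
Let $\cH$ be the local system of $\int_q\cA'$.

\step{Step 1: $\cH$ is irreducible, with Hodge numbers $1,2,1$.}
As a function of $\eta$, the map $v'$ is the pencil of conics $\eta_iu'_i$ through $[\theta]$ and the three coordinate points. So $v'$ has degree two on a general fibre $\ell$ of $q$. Its two branch points are general, since any two conics have a common tangent. The function $\kappa$ is a coordinate on $\ell$, and $b=1+1/v'$ has its poles at $\kappa=0,\infty$.

It follows that the cover $\tau^4=\kappa$ has an involution $\tau\mapsto\mbox{const}/\tau$ which preserves $b$. On the quotient there is a coordinate $\varrho$, odd in $\tau$, with $b=\varrho^4+\alpha\varrho^2+\beta$. The involution exchanges $\km\kappa$ and $\km{\kappa^{-1}}$. So it identifies the fibre of $\cH$ with the $\varrho$-odd part of the parabolic cohomology of $V$ on the $\varrho$-line. Putting $s=\varrho^2$, this odd part is the parabolic cohomology $T$ of the elliptic K3 surface
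$$
\Sigma_{\alpha,\beta}:\qquad y^2=(\nu^2-s^2b^3)(\nu+s(3b-4)),\qquad b=s^2+\alpha s+\beta .
$$
The singular fibres are $I_0^*$ and two each of $I_2,I_3,I_4$. The space $T\subset H^2(\Sigma_{\alpha,\beta},\QQ)$ is the orthogonal complement of their components and the zero section. It has rank four and signature $(2,2)$.

The branch points $\beta$ and $\beta-\alpha^2/4$ are determined up to finitely many choices by the $j$-map of this fibration and the position of $I_0^*$. A K3 surface has only countably many elliptic fibrations. So, by the Torelli theorem, the periods fill an open subset of the quadric in $\PP(T_\CC)$. If $\cH$ were reducible, it would split as a complex variation of Hodge structure (\cite{D2}, 1.13), and the periods would lie in a plane. Hence $\cH$ is irreducible.

\step{Step 2: $\cH$ extends to $U_0\times\Phi^\circ$, for a dense open $\Phi^\circ\subset\Phi$.}
Fix a general point of $\Phi$. It suffices to show that $\cH$ has no local monodromy at any $\xi\in U_0$. The lines $\ell_\xi$ with $\xi\in U_0$ miss the base points of the pencil. They form a $\PP^1$-bundle over $U_0$, on which $v'$ is a morphism. The preimage of each point of $S_0$ consists of two sections. Over $p_i$ these are $\eta_i=0$ and $u'_i=0$, and over $\infty$ they are $\eta=u\times Pu$ and $\eta=\theta(\xi-P)^{-1}$. Sections over different points of $S_0$ are disjoint.

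We show that the intersection complex of $\cA'$ on this surface has no vanishing cycles relative to $\xi$. Its direct images on $U_0$ are then local systems, as required. We only have to consider a point where two sections meet. Let $a,a'$ be their local equations. Then $aa'$ is, up to a unit, the pull-back of a local parameter on the $v$-line.

Over $p_1$ we have locally $V\cong\km{v}\oplus\km{v^{-1}}$, and $\kappa=a'/a$ up to a unit. So $\cA'\cong\km{a'^2}\oplus\km{a^2}$. Each summand is ramified along a single section, and it has no vanishing cycles. Over a point of type $I_n$, the pulled back Weierstrass model has the local equation $XY=(aa')^n$ at the node. Successive blow-ups of the divisors $X=a=0$ and $X=a'=0$ give a simultaneous resolution, which is smooth over the $\xi$-line. The intersection complex is a summand of the direct image from this resolution, so again it has no vanishing cycles.

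\step{Step 3: $\cL_0$ is a subquotient of $\cH$ on $U_0$.}
Use $[u']\in\PP(\ker\theta)$ as a coordinate on $\ell_\xi$. Then $\eta=u'\times(\xi-P)u$ and $\eta\times\theta=\theta(Pu)u'$. So, up to the constant $\theta(Pu)$, we have
$$
\kappa\,=\,u'_1/(u'\times(\xi-P)u)_1 .
$$
Keep $\theta$ fixed and let $u$ tend to a vector $u_0$ with $\theta(u_0)=\theta(Pu_0)=0$. In the limit $[\eta]=[\theta]$, except at $u'=(\xi-P)u_0$. So $v'$ becomes the coordinate $v=v(u',\theta)$ on $\PP(\ker\theta)$. The limit of $\kappa$ has its zero at $v=0$ and its pole at $u'=(\xi-P)u_0$, where $v=\xi$. At $u'=u_0$, where $v=\infty$, its value does not depend on $\xi$. So the limit is a constant times $v/(v-\xi)$.

Let $\xi$ vary in a compact deformation retract of $U_0$. Let $O_\xi$ be the complement in the $v$-line of small discs around $S_0\cup\{\xi\}$. For $u$ near $u_0$, the restriction of $\cA'$ to the family of the $O_\xi$ is isomorphic to $V\otimes\km{v/(v-\xi)}$. The map $H^1_c(O_\xi,\cA')\to H^1(O_\xi,\cA')$ factors through $\cH$, and its image is $\cL_0$.

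\step{Step 4: the families $\cL$ and $\cA$.}
The cover $\tau^4=v/(v-\xi)$ has the form $b=\varrho^4+\beta$, with $\tau\varrho$ constant. So $\cL_0$ is an eigenspace of $\varrho\mapsto i\varrho$ in the space $T_\CC$ of $\Sigma_{0,\beta}$. It contains the two-form $d\varrho\,d\nu/y_1$, and thus it has rank two and Hodge types $(2,0),(1,1)$.

Now $\cH$, $\cL_0$ and $J$ are eigenspaces in polarizable integral variations of Hodge structure with an action of $\ZZ[i]$. We form, over $\QQ(i)$,
$$
\cL\,:=\,\cL_0\otimes J^{-1},\qquad \cA\,:=\,\operatorname{Hom}_{\pi_1(U_0)}(\cL,\cH).
$$
The first is a half twist in the sense of \cite{vG}, and it has types $(1,0),(0,1)$. The second is a variation of Hodge structure on $\Phi^\circ$, by the theorem of the fixed part. An irreducible representation of a product of two groups is an exterior tensor product. So Steps 1, 2 and 3 give
\begin{equation}\label{iso}
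\cL\otimes\cA\,\cong\,\cH,\qquad \cL\otimes J\,\cong\,\cL_0 .
\end{equation}
Hence $\cA$ is irreducible of rank two, with types $(1,0),(0,1)$. Therefore $\cL$ and $\cA$ are eigenspaces in the $H^1$ of families of abelian surfaces (\cite{D1}, 4.4.3). Over the function fields these surfaces are isogeny factors of Jacobians of curves. We take those curves, with the orthogonal projectors onto the eigenspaces.

\step{Step 5: the isomorphisms (\ref{iso}) are algebraic.}
In both cases the discriminant of $T$ is a square. For $\Sigma_{0,\beta}$ this holds because $T$ is a hermitian space over $\QQ(i)$. For general $\Sigma_{\alpha,\beta}$, the periods are decomposable tensors in $\cL\otimes\cA$ and they are Zariski dense in the quadric. So the quadric is split over $\QQ(i)$, and its discriminant, which is positive, is a square in $\QQ$. Thus the even Clifford algebra of $T$ is a product of two quaternion algebras. The Kuga-Satake variety of $T$ is then isogenous to a product of two abelian surfaces.

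Write $T=T'\oplus\km{-m}$ as a quadratic space, with $m$ a positive integer. Then $T$ embeds in $T\oplus T'(-1)$, which is the sum of three hyperbolic planes and $\km{-m}$. Floccari \cite{Fl} proved that the Kuga-Satake correspondence is algebraic for every projective K3 surface whose rational transcendental lattice embeds in such a space. So the transcendental lattice $T_\Sigma\subset T$ of our surface $\Sigma$ has an algebraic embedding $\mu$ into the $H^2$ of a product of abelian surfaces. The composition of $\mu$, a power of the Lefschetz operator and $\mu^t$ is non-zero on the two-form, so it is an automorphism of $T_\Sigma$. Hence $\mu$ has an algebraic left inverse.

The Hodge conjecture holds for all products of abelian surfaces (\cite{RM}). It therefore holds for their products with $\Sigma$. So the isomorphisms (\ref{iso}) and their inverses are algebraic on general fibres. By spreading out and taking a trace, they are induced by cycles over the function fields. This proves (1) and (2).

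\step{Step 6: proof of (3).}
First we show that $\cA$ has no invariants on a general fibre $\ell'$ of $q'$. The diagonal torus of $GL(3)$ acts on $I$. It preserves $\xi$ and $v'$, and it multiplies $\kappa$ by constants. Its general orbits in $\Phi$ are dense in the fibres of $v(u,\theta)$. So the period map of $\cA$ is locally a function of $v(u,\theta)$, and it is non-constant because $\cA$ is irreducible. On $\ell'$ the covector $\theta$ is proportional to $u\times u'$, so $v(u,\theta)$ has degree two, as in Step 1. Thus the period map is non-constant on $\ell'$. As $\cA$ has rank two, the theorem of the fixed part shows that neither $\cA$ nor $\cA^\vee$ has invariants there.

The cycle which gives (2) defines a cycle of codimension two on the product of the three curves underlying $\cL,\cA,\cA'$, over an open $I^\circ\subset I$. After applying the projectors, its class lies in
$$
H^1(I^\circ,\,\cL^\vee\otimes\cA^\vee\otimes\cA').
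$$
This class is non-zero however small $I^\circ$ is, since its restriction to a general fibre of $q$ is the first isomorphism in (\ref{iso}). The coefficients have no invariants on $\ell'$. So, by the Leray spectral sequence of $q'$, the class is also non-zero on $\ell'$. Thus the same cycle defines a non-zero map
$$
\cL\otimes\cA'^\vee\,\longrightarrow\,H^1(\ell'\cap I^\circ,\cA^\vee).
$$
This map is injective, because its source is an irreducible local system on an open subset of $\PP^1\times\Phi'$. For hermitian projectors the dual is the conjugate. So the conjugate cycle gives (3).
\qed

\section{Hecke correspondences}\label{hecke}

\subsection{Hecke families}\label{defh}
Let $r\in\{2,3\}$. Let $\Bun^e$ be the stack of bundles of rank $r$ and degree $e$ on $\PP^1$, with a basis of the fibre at each point of $S_0$. It is smooth and irreducible, and it has a dense open subscheme.

Let $\cN$ be a family of dimension $r-1$ over the $x$-line, given by a hermitian projector, whose local system is irreducible of rank $r$. We call $\cN$ a {\it Hecke family} if $\omega(\cN)$ and $\omega(\overline\cN)$ are non-zero, and if there are families of curves $\cF^0$ over $\Bun^0$ and $\cF^{-1}$ over $\Bun^{-1}$, with non-zero spaces of forms, such that
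\begin{align}
\cN(x)\otimes\cF^0(\cE)\,&\prec\,\int_{\cE'\subset\cE}\cF^{-1}(\cE')&&\mbox{over }\PP^1\times\Bun^0,\label{h1}\\
\overline\cN(x)\otimes\cF^{-1}(\cE')\,&\prec\,\int_{\cE\supset\cE'}\cF^0(\cE)&&\mbox{over }\PP^1\times\Bun^{-1}.\label{h2}
\end{align}
Both integrals run over the $\PP^{r-1}$ of modifications for which $\cE/\cE'$ has length one and is supported at $x$.

\subsection{Bundles and flags}\label{bun}
Let $z$ be the coordinate on $\PP^1$ and let $\cE\in\Bun^e$ be general. Extend the basis at $\infty$ to a local frame $\epsilon_1,\ldots,\epsilon_r$, and put $\epsilon_{j+r}=z\epsilon_j$ for all $j\in\ZZ$. A meromorphic section has an expansion $\sum c_j\epsilon_j$ at $\infty$. Its order is the largest $j$ with $c_j\neq0$. Let $a_i$ be the first basis vector at $p_i$.

For $e=0,-1$ and $c\in\CC^3$ there is a unique meromorphic section $s_c$ of order at most $-e$ whose only finite poles are simple ones at the $p_i$, with residues $c_ia_i$. We write it down below. Its coefficients of $\epsilon_{-e},\epsilon_{-e-1},\epsilon_{-e-2}$ are covectors $\theta^1,\theta^2,\theta^3$ in $c$. Each of them is independent of the frame modulo the previous ones. We attach to $\cE$ the number $\delta=\det(\theta^1,\theta^2,\theta^3)$ and the point
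$$
([\theta^1\times\theta^2],\theta^1)\in\Phi\quad(e=0),\qquad\quad
([\theta^1],\ \theta^2\bmod\theta^1)\in\Phi'\quad(e=-1).
$$

For $\cE=\cO^r$, with the constant frame, we have
$$
s_c=\sum_i\frac{c_ia_i}{z-p_i},\qquad \sum_ic_ia_i=\theta^1(c)\epsilon_r+\ldots+\theta^r(c)\epsilon_1 .
$$
In particular $\theta^1,\ldots,\theta^r$ are general. Put $u=\theta^1\times\theta^2$. Let $\cE'\subset\cE$ be the kernel of a linear form $\lambda$ on the fibre at $x$, scaled so that $\lambda(\epsilon_1)=-1$. The corresponding sections of $\cE'$ are
$$
s'_c=s_c+\eta(c)\epsilon_1,\qquad \eta(c):=\lambda(s_c(x)).
$$
So the covectors of $\cE'$ are $\eta,\theta^1,\theta^2$, and its determinant is $\delta'=\eta(u)$. Thus $\cE'\subset\cE$ gives the point $([u],\theta^1,[\eta])$ of $I$, which lies over the points attached to $\cE$ and $\cE'$.

As $\lambda$ varies, the covector $\eta\circ(x-P)$ runs through $-\theta^r$ plus the span of $\theta^1,\ldots,\theta^{r-1}$. Evaluating it on $u$ we find
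\begin{equation}\label{kernel}
\xi=x\quad(r=2),\qquad\qquad \delta=(\xi-x)\delta'\quad(r=3).
\end{equation}
We also see that, for fixed $\cE$ and $x$, the map $\cE'\mapsto[\eta]$ is birational onto the line $\xi=x$ if $r=2$, and onto the plane if $r=3$.

The same holds for the map $\cE\mapsto[u]$ when $\cE'$ and $x$ are fixed. Indeed, $s_u$ has order at most $-2$, so $(z-x)s_u=s'_{(P-x)u}$. Near $x$ the bundle $\cE$ is generated by $\cE'$ and $s_u$, because $\eta(u)\neq0$. So $[u]$ determines $\cE$.

\subsection{A family of rank three}
Let
$$
\cM(x):=\int_\xi\cL(\xi)\otimes\km{(x-\xi)^2},\qquad
\cM'(x):=\int_vV(v)\otimes\km{v(v-x)} .
$$
These are families of surfaces. The projectors of the integrands induce hermitian projectors on their motives $t_2$, by section \ref{conv}. We use these to regard $\cM$ and $\cM'$ as motives over $\CC(x)$. The cohomology of each motive is the transcendental part of the parabolic cohomology.

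\subsection{Lemma}\label{hf}
The families $\cL$ and $\cM$ are Hecke families, with $r=2$ and $r=3$ respectively. The motive $\cM'$ is a direct summand of $\cM$.

\ts
For $\cL$ we take $\cF^0=\cA$ and $\cF^{-1}=\cA'$. By section \ref{bun}, the relations (\ref{h1}) and (\ref{h2}) are the pull-backs of (2) and (3) in Proposition \ref{prod}.

For $\cM$ we take $\cF^0=\cA\otimes\km{\delta^2}$ and $\cF^{-1}=\cA'\otimes\km{\delta'^2}$. By (\ref{kernel}), the factors $\km{\delta^2}$ and $\km{\delta'^2}$ differ by $\km{(x-\xi)^2}$, which is its own inverse. We tensor (2) and (3) with it and integrate over $\xi$. This gives (\ref{h1}) and (\ref{h2}).

It remains to study the cohomology of $\cM$ and to compare $\cM$ with $\cM'$. Their parabolic cohomologies are isomorphic and irreducible, by the composition law for middle convolutions. The local invariants of $V\otimes\km{v(v-x)}$ at $p_1,p_2,p_3,x,\infty$ have codimension $1,1,1,2,2$. So the rank is $7-4=3$.

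The periods of $d\nu/y_1$ are $O(|b|^{-3/4})$ at $b=\infty$, and they grow at most logarithmically elsewhere. So the forms
$$
(b-1)^{-1/2}(1+x-xb)^{-j/4}\,db\,d\nu/y_1\qquad(j=1,3)
$$
are square integrable, hence regular. They lie in $\omega(\cM')$ and $\omega(\overline{\cM'})$ respectively.

The substitution $\xi=v+(x-v)s$ turns $v(x-\xi)^2/(v-\xi)$ into $v(v-x)(1-s)^2/s$. Hence
$$
\cM'\otimes J\,\prec\,\int_\xi\cL_0\otimes\km{(x-\xi)^2}\,\prec\,\cM\otimes J .
$$
The cohomology of $J$ is a line, so the partial trace over $J$ gives a morphism $\gamma:\cM'\to\cM$ which is injective on two-forms. In particular both transcendental parts are non-zero. So they have rank three, $\gamma$ is an isomorphism on cohomology, and $\omega(\overline\cM)\neq0$. Thus $\cM$ is a Hecke family.

The endomorphism $\bar\gamma^t\gamma$ of $\cM'$ is positive on two-forms. So it suffices to prove that $\End(\cM')=\CC$. We use a spreading argument as in \cite{V2}. An endomorphism gives a cycle on the fibre square of the family over the $x$-line. This fibre square has coordinates $x,\tau_1,\tau_2$ and two points of $V$, lying over $v_1,v_2$, with $\tau_j^4=v_j(v_j-x)$. The cycle is invariant under the diagonal $\mu_4$, and it is an eigenvector for the second $\mu_4$ with a non-trivial character.

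Where $v_1\neq v_2$, one can solve for $x$ in terms of $\tau_2/\tau_1$. So, after removing subvarieties which do not dominate both factors, the quotient of this locus by the diagonal $\mu_4$ is an open subset of $V\times V\times\CC^*$. The second $\mu_4$ acts through $\CC^*$, hence trivially on the Chow groups of this open set. Therefore the cycle can be taken to be supported on $v_1=v_2$. It is then induced by an endomorphism of $V\otimes\km{v(v-x)}$ over $\CC(v,x)$. This is a scalar, because $V$ has no complex multiplication.
\qed

\section{The motive of $X$}

\subsection{Theorem}\label{main}
The Chow motive of $X$ is finite dimensional. In the decomposition $h(X)=h(\PP^3)\oplus t(X)\oplus a(X)$ one has
$$
a(X)\,\cong\,\bigl(h^1(E_{24})^{54}\oplus h^1(E_{120})^{50}\oplus h^1(E_{15})^{45}\bigr)\otimes\LL,
$$
$$
\Sym^2t(X)\,\cong\,\LL^3,\qquad\Sym^3t(X)\,=\,0 .
$$

\ts
By Theorem \ref{aj}, $H^3(X,\QQ)_a$ is spanned by the images of the $H^1$ of elliptic curves under algebraic correspondences. These Hodge structures are simple. So we can select $149$ of them such that the morphism
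$$
\psi:\;\bigoplus_{j=1}^{149}h^1(E^{(j)})\otimes\LL\,\longrightarrow\,a(X)
$$
is an isomorphism on cohomology. Both motives are odd, by section \ref{zero}. Hence $\psi^t\psi$ and $\psi\psi^t$, which are invertible on cohomology, are invertible. Thus $\psi$ is an isomorphism. The curves and $\psi$ are defined over a number field. Over a large enough number field, the Galois representation of $a(X)$ is the Tate twist of that of $E_{24}^{54}\times E_{120}^{50}\times E_{15}^{45}$ (\cite{Sch}, Theorem 1.1). Faltings' isogeny theorem gives the formula for $a(X)$.

For $t(X)$ we apply Proposition \ref{van} below twice. The Hecke family $\cL$ is finite dimensional, since it is a summand of the motive of a curve. For $x\in U_0$ we apply the proposition to $\cL$ and the function $(x-\xi)^2$. For very general $x$ it shows that the projector of $\cM(x)$ is null, and hence so is its conjugate, which is its transpose. By Lemma \ref{crit}, $\cM(x)$ is even. So $\wedge^4\cM(x)=0$ for very general $x$, and therefore $\wedge^4\cM=0$ over $\CC(x)$.

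Now we can apply the proposition to the Hecke family $\cM$ and the function
$$
f(x)\,=\,\frac{x}{(x+1)(48x-1)},
$$
which has a simple pole at $1/48\notin S_0$. It shows that the projector of $\cM\otimes\km f$ is null. By Lemma \ref{hf}, the projector of $\cM'\otimes\km f$ is null as well. The Albanese variety of the surface underlying $\cM'$ comes from the base of its elliptic fibration. So this projector acts on zero cycles like the projector of the family
$$
V(v)\otimes\km{v(v-x)f(x)}
$$
over the $(v,x)$-plane, and the latter is null.

We now fibre this threefold over the $v$-line. The local system $\int_x\km{v(v-x)f(x)}$ is irreducible of rank two, and it is a quadratic twist of a hypergeometric system. Its monodromy is non-trivial unipotent at $v=-1$ and $v=1/48$, has eigenvalues $\pm i$ at $v=0$, and is $-1$ at $v=\infty$. These are the points $b=0,49,\infty,1$, where $V'$ has its singular fibres $I_2,I_1,III,I_0^*$. By the rigidity of hypergeometric systems, the local system is isomorphic to $V'$.

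Morphisms of local systems from $V'$ to the $H^1$ of a family of curves have Hodge type $(0,0)$, because $V'$ is absolutely irreducible with both Hodge numbers non-zero. So they are induced by correspondences, and $V'$ is a summand of the motive $\int_x\km{v(v-x)f(x)}$. Hence the projector of $V\otimes V'$ is null.

By Lemma \ref{quot}, $\pi_t=\pi_t^t$ is null, and so $t(X)$ is odd by Lemma \ref{crit}. The intersection form splits off $\LL^3$ from $\Sym^2t(X)$. The complement and $\Sym^3t(X)$ are finite dimensional and have no cohomology, so they vanish.
\qed

\subsection{Corollary}\label{cor}
\begin{enumerate}
\item (Voisin's conjecture \cite{V1}) If $a,a'$ are zero cycles of degree zero on $X$, then $a\times a'=-a'\times a$ in $CH_0(X\times X)_\QQ$.
\item (Voevodsky's conjecture \cite{Voe}) Every numerically trivial class in $CH^*(X)_\QQ$ has a vanishing tensor power.
\item For every prime $p>5$ and $0\leq j\leq3$ one has $CH^j(X_{\overline\FF_p})_\QQ\cong\QQ$.
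\item The motive $t(X)$ is not a summand of a sum of Tate twists of motives of abelian varieties.
\end{enumerate}

\ts
(1) The cycles $a,a'$ lie in $CH^3(t(X))$. So $a\times a'+a'\times a$ lies in $CH^6(\LL^3)=0$.

(2) Such a class lies in a Chow group of $h^3:=t(X)\oplus a(X)$, and $\Sym^{301}h^3=0$.

(3) The threefold $X$ has good reduction at $p$ (\cite{BG}, 5.1). The relation $\Sym^{301}h^3=0$ holds over $\QQ$, so it holds modulo $p$. Hence the Frobenius endomorphism of $h^3$ over $\FF_q$ is killed by a power of its characteristic polynomial on $H^3$. The roots of this polynomial have absolute value $q^{3/2}$, whereas Frobenius acts on $CH^j$ as $q^j$. So $h^3$ has no Chow groups.

(4) Suppose that it is such a summand. Then the Lie algebra of the Mumford-Tate group of $W_1$ has only the types $(-1,1),(0,0),(1,-1)$. It lies in $\End(W_1)$, so it has type $(0,0)$, and $W_1$ has a non-scalar Hodge endomorphism. Hodge classes on abelian varieties are absolute Hodge (\cite{D3}), so this endomorphism commutes with an open subgroup of the Galois group. Then the weight four newform has complex multiplication (\cite{Ri}). This is impossible, as its character is trivial and $3$ divides its level exactly once.
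\qed

\subsection{Remark}
We have not compared $t(X)$ with the motive which the weight four newform defines on a Kuga-Sato variety. Modularity is used only to name the elliptic curves and in part (4) of the corollary.

\section{A vanishing result}

\subsection{}
In this section we prove the proposition which was used for Theorem \ref{main}. It depends only on the definitions in sections \ref{null}, \ref{fam} and \ref{defh}, and not on the particular set $S_0$. We use the correspondences of Corti and Hanamura \cite{CH}. For smooth varieties $Y,Y'$ which are projective over a variety $B$, these are the elements of $CH_*(Y\times_BY')$. They can be composed, and they act on $H_c^*(Y)$ and on $CH_*(Y\times W)$ for any smooth $W$. They are compatible with \'etale base change and with restriction to a general fibre.

\subsection{Proposition}\label{van}
Let $\cN$ be a Hecke family which is finite dimensional as a motive over $\CC(x)$. Let $f\in\CC(x)^*$, and assume that its order at some point $k\notin S_0$ is not divisible by $4$. Then the projector of $\cN\otimes\km f$ defines a null correspondence on the $r$-dimensional total space of this family.

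\ts
Choose a finite set $S\supset S_0$, with $k\notin S$, and put $U=\PP^1-(S\cup\{k\})$. We take $S$ so large that $f$ is a unit on $U$, and that $\cN$ extends to a finite dimensional relative motive $(\cS,\pi)$, with $\cS\to U$ smooth and projective. From now on bundles have bases at all points of $S$. The relations (\ref{h1}) and (\ref{h2}) remain valid. Put
$$
s=\sharp S,\qquad d=r(s-1)+1,\qquad B=\Sym^dU .
$$
The only compactly supported cohomology of $\cN\otimes\km f$ on $U$ is $H^1_c$, and it has dimension $d-1$. Let $\widetilde B\to B$ be the \'etale cover $\tau^4=\prod f(x_i)$. Let $\chi$ be the character of $\mu_4$ on $1/\tau$.

\step{Step 1: a smooth variety $Y$ over $B$.}
Fix general points $x_1',\ldots,x_d'\in U$. On $\Bun^{-d}$ we consider the family
$$
\cZ(\cE')\,=\,\int_{\cE''\supset\cE'}\cF^0(\cE''),
$$
where $\cE''/\cE'$ has length one at each $x'_j$. Modifications at distinct points commute. So a diagram $\cE\supset\cE'\subset\cE''$, with $\cE/\cE'$ of length one at general points $x_1,\ldots,x_d$, is the same as a chain which goes down at $x_1$, up at $x_1'$, down at $x_2$, and so on. Applying (\ref{h2}) and (\ref{h1}) alternately, starting from the end of the chain, we get
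\begin{equation}\label{iter}
\bigotimes_i\cN(x_i)\,\otimes\,\bigotimes_j\overline\cN(x'_j)\,\otimes\,\cF^0(\cE)\;\prec\;\int_{\cE'\subset\cE}\cZ(\cE').
\end{equation}

Let $Q$ be the scheme of subsheaves $\cE'\subset\cO^r$ whose quotient has length $d$ and is supported in $U$. It is projective over $B$. A choice of bases for $\cO^r$ at the points of $S$ induces bases for $\cE'$. The resulting map $GL(r)^s\times Q\to\Bun^{-d}$ is smooth, because $GL(r)^s\to\Bun^0$ is smooth and the upper modifications of a bundle form a smooth Quot scheme.

Over the image of this map, which is open and quasi-compact, take the closure of $\cZ$ in a projective space. Then apply a resolution of singularities which commutes with smooth maps (\cite{Te}). We obtain a smooth stack $\cY$ which is projective over this open part of $\Bun^{-d}$. By generic smoothness, for a general choice of the bases, the variety
$$
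Y\,:=\,Q\times_{\Bun^{-d}}\cY
$$
is smooth. It is projective over $B$. Its general fibre is a model of the right hand side of (\ref{iter}), for this general $\cE$.

\step{Step 2: the $\chi$-parts of $H^*_c(\widetilde Y)$ and of $CH_*(\widetilde Y\times W)$ vanish, where $\widetilde Y=Y\times_B\widetilde B$.}
By the localization sequences, we may restrict to a stratum of $Q$ on which the splitting type of $\cE'$ is constant. Let $\cO(-m)$ be the summand of lowest degree. Then $m\geq d/r$, so $m\geq s$. Choose a section $g$ of $\cO(m)$ which vanishes on $S$ but not at $k$.

Consider the triples $(\varphi,\lambda,a)$, where $\varphi:\cE'\to\cO^r$ is a point of the stratum, $\lambda:\cE'\to\cO(-m)$ is non-zero, hence surjective, and $a\in\cE'_k$ satisfies $g\lambda(a)=1$. We take the pair $(\lambda,a)$ up to scaling. These triples form an affine bundle over a projective bundle over the stratum. So it suffices to prove the vanishing after pulling back to them.

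The group $\CC^*$ acts on the triples by
$$
\varphi_c\,=\,\varphi+(c-1)\,g\lambda\otimes\varphi(a)\qquad(c\in\CC^*),
$$
where $\varphi(a)\in\CC^r$ is regarded as a constant section. The maps $\varphi_c$ and $\varphi$ agree on $S$. So the bundle $\cE'$ with its bases does not change, and the action lifts to the pull-back of $Y$. The function $\det\varphi_c/\det\varphi$ has the value $1$ on $S$ and the value $c$ at $k$. In particular the cokernel of $\varphi_c$ is again supported in $U$. By Weil reciprocity, $\prod f(x_i)$ is multiplied by $c^n$, where $n$ is the order of $f$ at $k$.

Putting $c=c_1^4$, we can thus lift the action to the pull-back of $\widetilde Y$, by $\tau\mapsto c_1^n\tau$. The element $c_1=i$ acts as the covering transformation $\tau\mapsto i^n\tau$, on which $\chi$ is non-trivial. But $\CC^*$ acts trivially on Chow groups and on cohomology. So the $\chi$-parts vanish.

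\step{Step 3: an endomorphism which factors through $Y$.}
Let $Z_0$ be the product of the fibres $\cS_{x'_j}$ and the curve of $\cF^0(\cE)$. Let $\pi_0$ be the product of the projectors $\bar\pi$ and a projector on the $h^1$ of this curve. The relation (\ref{iter}) gives a correspondence $\gamma$ from $\cS^d\times Z_0$ to $Y$, over the generic point of $B$, which is non-zero on top forms. We may assume that $\gamma=\gamma\circ(\pi^{\otimes d}\otimes\pi_0)$.

On a general fibre, $\bar\gamma^t\gamma$ kills all but the middle cohomology. On the top forms it is a non-zero self-adjoint operator for a definite hermitian form. So it is not nilpotent, and one of its powers has non-zero trace. The partial trace of this power over $Z_0$ is a self-correspondence of the generic fibre of $\cS^d\to B$. It has non-zero trace and it factors through $Y\times Z_0$. We extend its two factors over $B$ by taking closures.

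Let $R$ be the ring of correspondences of degree zero of $(\cS^d,\pi^{\otimes d})$ over $B$. Let $\mathfrak a\subset R$ be the two-sided ideal spanned by the elements which factor through $Y\times Z_0$. We have just shown that $\mathfrak a$ acts non-trivially on the cohomology of a general fibre.

\step{Step 4: $\mathfrak a$ contains $e_d$.}
The scheme $U^d\times_BU^d$ is the union of the graphs of the permutations. So $R$ is a quotient of the crossed product of $S_d$ with the endomorphism ring of the relative motive $\cN^{\boxtimes d}$ over $U^d$. This motive is finite dimensional and its local system is irreducible. Hence its endomorphism ring is the sum of $\CC$ and the nilpotent ideal of homologically trivial elements. So $R$ is the sum of the image of $\CC[S_d]$ and a nilpotent ideal which acts as zero on the cohomology of a general fibre.

By Step 3, $\mathfrak a$ is not contained in this nilpotent ideal. Therefore, for some irreducible representation $\rho$ of $S_d$, the central idempotent $e_\rho$ is nilpotent modulo $\mathfrak a$. This means that $e_\rho\in\mathfrak a$.

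Let $\widetilde\cS$ be the cover $\tau^4=f$ of $\cS$, and let $p$ be the projector of $\cN\otimes\km f$ on it. The variety $\cS^d\times_B\widetilde B$ is the quotient of $\widetilde\cS^d$ by the kernel of the product map $\mu_4^d\to\mu_4$. So Step 2 shows that $e_\rho\,p^{\otimes d}$ acts as zero on
$$
H^*_c(\widetilde\cS^d)\qquad\mbox{and on}\qquad CH_*(\widetilde\cS^d\times W).
$$
The image of $p^{\otimes d}$ in the first space is the $d$-th tensor power of $H^1_c(U,\cN\otimes\km f)$. This space has dimension $d-1$ and lies in degree $r$. The only Schur functor of degree $d$ which vanishes on a space of dimension $d-1$ is $\wedge^d$. By the sign rule, $\rho$ is the sign representation if $r=2$ and the trivial one if $r=3$. So $e_\rho=e_d$.

Finally, let $Z$ be a smooth compactification of $\widetilde\cS$, and take $W=Z^d$. We apply $e_d\,p^{\otimes d}$ to the graph of the inclusion of $\widetilde\cS^d$ in $Z^d$. The result is zero, and it is the restriction of $e_d(p^t)^{\otimes d}$ to $\widetilde\cS^d\times Z^d$. Thus $p^t=\bar p$ is null, and so is $p$.
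\qed

\end{document}
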